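\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\A}{\widehat{\mathbb{A}}}
\newcommand{\qf}[1]{\langle #1 \rangle}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[On primitive representations over local fields]{On primitive representations of quadratic forms over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be quadratic forms in $m$ and $n$ variables over the integers of a nonarchimedean local field. We prove that if $f$ represents $g$, has Witt index at least $n$, and $m\geq n+5$, then $f$ represents $g$ primitively. The condition on the Witt index is necessary, and for each local field we find exactly the pairs $(n,m)$ for which it is sufficient. This removes the universality hypothesis from a theorem of Earnest and Gunawardana, apart from one family of quinary forms which we determine, and extends that theorem to all ranks $n$ and all local fields of characteristic not $2$.
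\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and history}
A quadratic form $f$ in $m$ variables \textit{represents} a form $g$ in $n$ variables if $g(x)=f(Xx)$ for an integral $m\times n$ matrix $X$. The representation is \textit{primitive} if the $n\times n$ minors of $X$ generate the unit ideal. Earnest and Gunawardana \cite{EG1} proved that a form in at least five variables whose set of values is $\Z_p$ represents every element of $\Z_p$ primitively. They deduced that almost universal positive definite forms in at least five variables are almost primitively universal. Their proof examines the possible Jordan splittings of a universal form. In \cite{EG2} they went on to classify the primitively universal forms over $\Z_p$.

Less is known for other local fields and for $n>1$. An integral form is \textit{(primitively) $n$-universal} if it (primitively) represents all integral forms in $n$ variables. The $n$-universal forms over local fields have been classified \cite{XZ,B,HHX,HH}. On the primitive side, Oh and Yoon \cite{OY} showed that a primitively $n$-universal form has Witt index at least $n$, and they found the least rank of such a form when $2$ is a unit or a prime. For classically integral forms over $\Z_2$ it is $2n+1$ if $n\leq4$ and $2n$ if $n\geq5$.

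For forms that need not be universal, the two kinds of representation were compared by Kitaoka \cite{K1,K2}; see also \cite{SP}. His results pass from $g$ to an overlattice which is locally primitively represented and still has large minimum. The comparison matters because the local-global principles of Ellenberg and Venkatesh \cite{EV} and of Einsiedler, Lindenstrauss, Mohammadi and Wieser \cite{ELMW} take primitive local representations as their input. When $m\geq3n+3$, a local representation can be made primitive by the familiar device of adding isotropic vectors from its orthogonal complement.

We show here that universality has little to do with the theorem of \cite{EG1}. Outside an explicit finite list of pairs $(n,m)$, the Witt index alone decides whether every form in $n$ variables that is represented by $f$ is primitively represented.

\subsection{Statement of main results}
Let $F$ be a nonarchimedean local field of characteristic not $2$, with ring of integers $\oo$, prime element $\pi$ and residue field $k$. No assumption is made on ramification. Put
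\[
\kappa=\begin{cases}
4&\text{if }|k|=2,\\
3&\text{if }|k|=3,\\
1&\text{if }|k|\geq4\text{ is even},\\
0&\text{if }|k|\geq5\text{ is odd}.
\end{cases}
\]
All forms in the following theorems are nondegenerate, and $1\leq n\leq m$.

\begin{theorem}\label{T1}
Let $f$ be a form in $m$ variables over $\oo$.

i) If the Witt index of $f$ over $F$ is at least $n$ and $m>n+\kappa$, then every form in $n$ variables that is represented by $f$ is primitively represented by $f$.

ii) This conclusion fails for every $f$ of Witt index less than $n$. For each pair $(n,m)$ with $2n\leq m\leq n+\kappa$, it also fails for some $f$ of Witt index at least $n$.
\end{theorem}

\noindent A form of Witt index at least $n$ has $m\geq2n$. So if $n\geq5$, or if $|k|\geq5$ is odd, the Witt index is the only condition. The first assertion of $ii)$ is contained in \cite[\S2]{OY}. The next theorem covers the range in which the condition on the Witt index is automatic.

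\begin{theorem}\label{T2}
Let $f$ be a form in $m\geq2n+3$ variables over $\oo$. Every form in $n$ variables represented by $f$ is primitively represented, except possibly when $n=1$, $m=5$ and $|k|=2$. In that case the set of elements that are represented, but not primitively, is either empty or a single coset $a(\oo^\times)^2$. If it is such a coset, then $f$ represents $a/\pi^2$ but not $5a/\pi^2$.

In particular, every $n$-universal form in at least $2n+3$ variables is primitively $n$-universal.
\end{theorem}

\noindent The last assertion holds for classical as well as non-classical integrality. For $n=1$ and $F=\Q_p$ it is the local theorem of \cite{EG1}. We call $a(\oo^\times)^2$ the \textit{exceptional coset} of $f$. Proposition~\ref{quinary} determines the forms that have one. For the other pairs $(n,m)$ in Theorem~\ref{T1}$(ii)$ we give examples but no classification.

Combined with known local-global principles, these theorems give the following results over $\Z$.

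\begin{theorem}\label{T3}
A positive definite integral form in six or more variables primitively represents all but finitely many of the integers that it represents. In five variables the same holds for the integers outside its exceptional coset over $\Z_2$, if it has one.
\end{theorem}

\noindent An almost universal form has no exceptional coset, so this contains \cite[Theorem 1.2]{EG1}. The exception does occur. The form
\[
x^2+8(y^2+yz+z^2)+16(s^2+st+t^2)
\]
represents $4,36,100,\ldots$, but it represents no integer congruent to $4$ modulo $32$ primitively.

\begin{theorem}\label{T4}
Let $f$ be an integral form in $m\geq n+5$ variables whose Witt index over every $\Q_p$ is at least $n$. Let $g$ be an integral form in $n$ variables that is represented by $f$ over $\mathbb R$ and over every $\Z_p$. Then $g$ is primitively represented by $f$ over $\Z$ in each of the following cases:

i) $f$ is indefinite;

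ii) $f$ is positive definite and $\min g\geq C(\operatorname{disc}f)^A$, where $C$ and $A$ depend only on $m$.
\end{theorem}

\noindent The hypotheses on $f$ hold whenever $n\geq2$ and $m\geq2n+3$. In case $ii)$, the existence of some representation for large $\min g$ was known; see \cite[\S1.2]{ELMW}. What is added here is that a primitive one exists, with the bound of \cite{ELMW}, although no local primitivity is assumed.

\subsection{Organization}
Section 2 fixes notation and describes two ways of modifying a representation. We use them to study a representation whose reduction modulo $\pi$ has the largest possible rank. Section 3 shows that if an isotropic vector lies in a certain position relative to such a representation, then $m$ is small. Section 4 produces such a vector from the Witt index and gives the examples that prove sharpness. Quinary lattices are treated in Section 5, and the theorems are deduced in Section 6.

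\section{Preliminaries}

\subsection{Notation and terminology for lattices}
From now on we work with lattices, as in \cite{OM}. The quadratic map is $q$, and we use the bilinear form
\[
b(x,y)=q(x+y)-q(x)-q(y),
\]
so that $b(x,x)=2q(x)$. A vector $z$ is \textit{isotropic} if $q(z)=0$. We put $\pp=\pi\oo$ and $\ord\pi=1$. Lattices need not be integral, and $K^c$ denotes $K$ with its form scaled by $c$.

Throughout, $L$ is a nondegenerate $\oo$-lattice of rank $m$, and $\ind L$ is the Witt index of $FL$. For a free $\oo$-module $M$ we write $\bar M=M/\pi M$ and $M^*=\operatorname{Hom}(M,\oo)$. A bar over a vector or a submodule of $L$ denotes its image in $\bar L$. A submodule of $L$ is \textit{primitive} if it is a direct summand. The set $q^*(L)=q(L\setminus\pi L)$ of primitively represented elements is compact.

\subsection{Facts about local fields}
Every quadratic space of dimension at least $5$ over $F$ contains a nonzero isotropic vector \cite[63:19]{OM}. Let $\A$ be the ring of integers of the unramified quadratic extension of $F$, with its norm form. Up to isometry it is the only binary lattice on which $q$ is $\oo$-valued and anisotropic modulo $\pp$. It is self-dual for $b$, and $q^*(\A)=\oo^\times$. Hence $q(\A\perp\A^\pi)=\oo$. In an anisotropic space, the vectors $z$ with $q(z)\in\pp^j$ form a lattice \cite[91:1]{OM}. If the dimension is $4$ and $j=0$, this lattice is isometric to $\A\perp\A^\pi$ \cite[63:17]{OM}.

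We use the theorem of Chevalley and Warning \cite[Chapter 6]{LN} in the following form. If polynomials over $k$ in $s$ variables have degrees summing to at most $d<s$ and have a common zero, then they have at least $|k|^{s-d}$ common zeros.

\begin{lemma}\label{hensel}
Let $y,z\in L$ satisfy $q(z)\in\oo$, $\ord b(y,z)<0$ and $\ord q(y)\geq\ord b(y,z)$. Then there is an isotropic vector $y'\in y+\oo z$, and $\ord b(y',z)=\ord b(y,z)$.
\end{lemma}

\begin{proof}
The polynomial $q(y+Xz)/b(y,z)$ has integral coefficients, and its reduction has degree one. By Hensel's lemma it has a zero $\gamma\in\oo$. Finally, $b(y+\gamma z,z)=b(y,z)+2\gamma q(z)$.
\end{proof}

\subsection{Modifying a representation}
Let $M$ be a free $\oo$-module of finite rank with a possibly degenerate $F$-valued quadratic form. A \textit{morphism} is a linear map $\sigma:M\to L$ that preserves $q$; it need not be injective. It induces $\bar\sigma:\bar M\to\bar L$, and it is a primitive representation exactly when $\bar\sigma$ is injective. If morphisms exist, let $\rho(M,L)$ be the largest rank of any $\bar\sigma$. We call $\sigma$ \textit{maximal} if $\bar\sigma$ has this rank.

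For $z\in L$ define
\[
z^\sigma:M\to F,\quad x\mapsto b(\sigma x,z),\qquad\text{and}\qquad
\omega_\sigma(z)=\min_{x\in M}\ord z^\sigma(x).
\]
If $z^\sigma\neq0$, let $[z]_\sigma$ be the nonzero linear form on $\bar M$ induced by $\pi^{-\omega_\sigma(z)}z^\sigma$. We call $z$ a \textit{root} for $\sigma$ if $\ord q(z)=\omega_\sigma(z)<\infty$. The map $x\mapsto\theta(x)z$ is written $\theta\otimes z$. The modifications in the next lemma are a variant of Eichler's transformations and the usual reflections.

\begin{lemma}\label{moves}
Let $\sigma:M\to L$ be a morphism and let $z\in L$.

i) Let $f\in L$ be isotropic, with $f^\sigma=h\theta$ for some $h\in F$ and $\theta\in M^*$. Suppose that $h+b(z,f)\neq0$ and that
\[
\mu=-\frac{z^\sigma+q(z)\theta}{h+b(z,f)}
\]
lies in $M^*$. Then $\sigma+\theta\otimes z+\mu\otimes f$ is a morphism.

ii) Suppose that $\sigma$ is maximal and $\bar z\notin\im\bar\sigma$. If $\bar\sigma+\bar\theta\otimes\bar z$ is the reduction of a morphism, then $\bar\theta$ vanishes on $\ker\bar\sigma$. In particular, if $z$ is a root, then $[z]_\sigma$ vanishes on $\ker\bar\sigma$.
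\end{lemma}

\begin{proof}
$i)$ The modification changes $q(\sigma x)$ by
\[
\theta(x)\bigl(z^\sigma(x)+q(z)\theta(x)+\mu(x)(h+b(z,f))\bigr)=0.
\]

$ii)$ Otherwise the image of $\bar\sigma+\bar\theta\otimes\bar z$ would contain $\bar z$, and therefore also $\im\bar\sigma$, contrary to maximality. For a root, apply this to the morphism $\sigma-q(z)^{-1}z^\sigma\otimes z$.
\end{proof}

\section{Critical pairs}

Let $M$ be as in the last subsection and put $\rho=\rho(M,L)$. A \textit{critical pair} $(\sigma,w)$ consists of a maximal morphism $\sigma:M\to L$ and an isotropic vector $w\in L$ such that
\[
\bar w\notin\im\bar\sigma,\qquad w^\sigma\neq0,\qquad [w]_\sigma\text{ does not vanish on }\ker\bar\sigma.
\]
This section is devoted to the following result.

\begin{proposition}\label{critical}
If a critical pair exists, then $m\leq\rho+1+\kappa$.
\end{proposition}

\subsection{Extremal pairs}
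The integers $\omega_\sigma(w)$ are bounded below, because $b(L,L)$ is a fractional ideal. Call a critical pair \textit{extremal} if $\omega_\sigma(w)$ is least possible. Scaling the forms on $M$ and $L$ by the same constant, we assume that this least value is $0$.

Let $(\sigma,w)$ be any extremal pair. We drop the subscript $\sigma$ from $\omega_\sigma$ and $[\,\cdot\,]_\sigma$. Put $\lambda=w^\sigma\in M^*$ and $M_0=\ker\lambda$. Choose $x_0\in M$ with $\sigma x_0\in\pi L$ and $\lambda(x_0)=1$. Then $M=\oo x_0\oplus M_0$. Put
\begin{gather*}
S=\im\bar\sigma=\bar\sigma(\bar M_0),\qquad T=S\oplus k\bar w,\\
\Gamma=\{z\in L: q(z)\in\oo,\ \omega(z)\geq0\},\qquad
\Gamma'=\{z\in\Gamma:1+b(z,w)\in\oo^\times\}.
\end{gather*}

\begin{lemma}\label{stay}
Let $\sigma'$ be a morphism such that $(\sigma'-\sigma)M_0\subseteq\oo w$ and $c=b(\sigma'x_0,w)\neq0$. Then $(\sigma',w)$ is critical, $\im\bar\sigma'\subseteq T$, and $c\in\oo$. If $c$ is a unit, then $(\sigma',w)$ is extremal.
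\end{lemma}

\begin{proof}
The space $\bar\sigma'(\bar M_0)$ lies in $T$ and maps onto $T/k\bar w$, which has dimension $\rho$. Since $\bar\sigma'$ has rank at most $\rho$, this space equals $\im\bar\sigma'$, has dimension $\rho$, and does not contain $\bar w$. In particular $\bar x_0-\bar x\in\ker\bar\sigma'$ for some $x\in M_0$. As $w^{\sigma'}=c\lambda$, the pair $(\sigma',w)$ is critical and $\omega_{\sigma'}(w)=\ord c$. The rest follows from our normalization.
\end{proof}

For $z\in\Gamma$ with $1+b(z,w)\notin\pp$, Lemma~\ref{moves}$(i)$ with $f=w$ gives the morphism
\[
\sigma_z=\sigma+\lambda\otimes z+\mu_z\otimes w,\qquad
\mu_z=-\frac{z^\sigma+q(z)\lambda}{1+b(z,w)}\in M^*.
\]
For every $y\in L$ we have
\begin{equation}\label{change}
y^{\sigma_z}=y^\sigma+b(z,y)\lambda+b(w,y)\mu_z.
\end{equation}

\begin{lemma}\label{gamma}
i) $b(\Gamma,w)\subseteq\oo$.

ii) If $z\in\Gamma'$, then $(\sigma_z,w)$ is extremal and $\bar z\in T$. If moreover $x\in M_0$ satisfies $\bar z\in\bar\sigma\bar x+k\bar w$, then $\bar x_0-\bar x\in\ker\bar\sigma_z$.

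iii) If $z\in\Gamma'\cap\pi L$, then $q(z)+b(\sigma x_0,z)\in\pp$.

iv) If $|k|>2$, $z\in\Gamma\cap\pi L$ and $b(z,w)\in\pp$, then $q(z)\in\pp$.
\end{lemma}

\begin{proof}
Lemma~\ref{stay} applies to $\sigma_z$ with $c=1+b(z,w)$. This gives $i)$ and the extremality in $ii)$. It also shows that $\bar\sigma_z\bar x_0=\bar z+\overline{\mu_z(x_0)}\bar w$ lies in $T$, so $\bar z\in T$. The vector $\bar\sigma_z(\bar x_0-\bar x)$ lies in $k\bar w\cap\im\bar\sigma_z=0$, which completes $ii)$. If $\bar z=0$ we may take $x=0$, and we get $\mu_z(x_0)\in\pp$. This is $iii)$. For $iv)$, apply $iii)$ to $z$ and to $\gamma z$, where $\gamma\not\equiv0,1\pmod\pp$.
\end{proof}

\subsection{Steep vectors}
Call $f\in L$ \textit{steep} for $\sigma$ if $\omega(f)<0$ and $f$ is either isotropic or a root. The next lemma holds for every extremal pair, and we shall apply it to several of them.

\begin{lemma}\label{steep}
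If $f$ is steep, then $\ord b(f,w)>\omega(f)$ and $[f]$ vanishes on $\ker\bar\sigma$.
\end{lemma}

\begin{proof}
First let $f$ be isotropic. Write $f^\sigma=h\theta$ with $h=\pi^{\omega(f)}$. Suppose that $\ord b(f,w)\leq\omega(f)$, so that $\gamma=(\pi-1)h/b(f,w)\in\oo$. Apply Lemma~\ref{moves}$(i)$ with $z=\gamma w$. Here $h+b(z,f)=\pi h$, and $\mu=-\gamma\lambda/(\pi h)$ lies in $M^*$ and vanishes on $M_0$. The resulting morphism $\sigma'$ therefore satisfies $(\sigma'-\sigma)M_0\subseteq\oo w$, and
\[
b(\sigma'x_0,w)=1-\frac{\gamma\, b(f,w)}{\pi h}=\frac1\pi.
\]
This contradicts Lemma~\ref{stay}. Hence $\ord b(f,w)>\omega(f)$. Now apply Lemma~\ref{moves}$(i)$ with $z=w$. Then $\mu\in\pi M^*$, so we obtain a morphism with reduction $\bar\sigma+[f]\otimes\bar w$. By Lemma~\ref{moves}$(ii)$, $[f]$ vanishes on $\ker\bar\sigma$.

Next let $f$ be a root. If $\ord b(f,w)\leq\omega(f)$, then $f'=f-q(f)b(f,w)^{-1}w$ is an isotropic vector of $L$ with $\omega(f')=\omega(f)$ and $b(f',w)=b(f,w)$. We have just excluded this. So $\ord b(f,w)>\omega(f)$, and $f+w$ is a root with $[f+w]=[f]$. One of $\bar f$ and $\bar f+\bar w$ lies outside $S$, and Lemma~\ref{moves}$(ii)$ applies to it.
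\end{proof}

Each steep $f$ thus defines a linear form $\ell_f$ on $T$ by
\[
\ell_f(\bar\sigma\bar x+c\bar w)=[f](\bar x).
\]
Let $T_0\subseteq T$ be the common kernel of these forms. For $z\in\Gamma'$, define $\alpha(z),\chi(z)\in k$ by
\[
\bar z\in S+\alpha(z)\bar w,\qquad \chi(z)=\alpha(z)-\overline{b(\sigma x_0,z)}.
\]

\begin{lemma}\label{trap}
Let $z\in\Gamma'$.

i) $b(z,\Gamma)\subseteq\oo$.

ii) If $\bar z\notin T_0$, then $|k|=2$, $\chi(z)\neq0$, and $b(z,e)=1$ for some isotropic $e\in\Gamma$.
\end{lemma}

\begin{proof}
Choose $x\in M_0$ as in Lemma~\ref{gamma}$(ii)$.

$i)$ Suppose that $y\in\Gamma$ and $\ord b(z,y)<0$. By Lemma~\ref{hensel} we may take $y$ isotropic. By (\ref{change}) and Lemma~\ref{gamma}$(i)$, $y$ is steep for $\sigma_z$ and $[y]_{\sigma_z}$ is a nonzero multiple of $\bar\lambda$. But $\bar\lambda(\bar x_0-\bar x)=1$. This contradicts Lemma~\ref{steep} for the pair $(\sigma_z,w)$.

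$ii)$ Choose a steep $f$ with $\ell_f(\bar z)\neq0$, so that $[f](\bar x_0-\bar x)\neq0$. If $\ord b(z,f)>\omega(f)$, then (\ref{change}) and Lemma~\ref{steep} show that $f$ is steep for $\sigma_z$ and $[f]_{\sigma_z}=[f]$. This again contradicts Lemma~\ref{steep} for $(\sigma_z,w)$. Hence
\begin{equation}\label{large}
\ord b(z,f)\leq\omega(f)<0.
\end{equation}
By Lemma~\ref{hensel}, we may replace $f$ by a steep isotropic vector that still satisfies (\ref{large}). Put $e=f/b(z,f)$. Then $e\in\Gamma\cap\pi L$ and $b(z,e)=1$. By Lemma~\ref{steep}, both $b(w,e)$ and $b(\sigma x_0,e)$ lie in $\pp$.

For $\eta\in\oo$, the vector
\[
w_\eta=z+\eta w-\frac{q(z+\eta w)}{1+\eta\, b(w,e)}\,e
\]
is isotropic and lies in $\Gamma$. Also $\ord b(w_\eta,f)=\ord b(z,f)\leq\omega(f)$. By Lemma~\ref{steep}, $(\sigma,w_\eta)$ is not an extremal pair. So either $\bar w_\eta\in S$ or $b(\sigma x_0,w_\eta)\in\pp$. In other words, every $\bar\eta\in k$ equals $-\alpha(z)$ or $-\overline{b(\sigma x_0,z)}$. Thus $|k|=2$ and these two elements are distinct.
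\end{proof}

\subsection{A complementary sublattice}
Consider the following two conditions.
\begin{itemize}
\item[(A)] There are isotropic vectors $e,e'\in\Gamma$ with $b(e,e')=1$.
\item[(B)] $|k|>2$, and there is $v\in\sigma M$ with $\ord q(v)=-1$ and $\omega(v)\geq0$.
\end{itemize}
Under (B) we have $2q(v)=b(v,v)\in\oo$, so $|k|$ is even.

\begin{lemma}\label{complement}
There is a primitive submodule $R$ of $L$ with the following properties.

i) $\rk R\geq m-\rho-1$ and $\bar R\cap T_0=0$.

ii) If $z\in R$, $y\in L$ and $\omega(y)\geq0$, then $z+y$ is not steep.

iii) If \textup{(A)} or \textup{(B)} holds, then $R_0=\{z\in R:q(z)\in\oo\}$ is contained in $\Gamma$.
\end{lemma}

\begin{proof}
Let $t$ be the dimension of the span of the forms $[f]$ with $f$ steep. Then $\dim T_0=\rho+1-t$. Choose $x_1,\ldots,x_t\in M$ so that no nonzero form in this span vanishes at all the $\bar x_i$. The vectors of $L$ orthogonal to $\sigma x_1,\ldots,\sigma x_t$ form a primitive submodule $L_1$ of rank at least $m-t$. Let $R\subseteq L_1$ be spanned by lifts of a basis of a complement of $\bar L_1\cap T_0$ in $\bar L_1$. Then $i)$ holds.

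In $ii)$ we have $b(\sigma x_i,z+y)\in\oo$ for $1\leq i\leq t$. If $z+y$ were steep, the nonzero form $[z+y]$ would therefore vanish at all these $\bar x_i$, contrary to their choice.

For $iii)$, let $z\in R_0$. Assume (A), and arrange that $\ord b(z,e)\geq\ord b(z,e')$. We have
\[
q(z+\gamma e+\gamma'e')=q(z)+\gamma\, b(z,e)+\gamma'\bigl(b(z,e')+\gamma\bigr).
\]
Take $\gamma=1$ if $b(z,e')\in\pp$, and $\gamma=0$ otherwise. Then this expression vanishes for some $\gamma'\in\oo$. By $ii)$, $\omega(z+\gamma e+\gamma'e')\geq0$, and so $\omega(z)\geq0$.

Assume (B), and suppose that $\omega(z)<0$. Multiplying $z$ by a power of $\pi$, we may assume that $\omega(z)=-1$. If $\ord b(z,v)\leq-2$, put $\gamma=(\pi b(z,v))^{-1}$. Otherwise use $|k|>2$ to choose a unit $\gamma$ with $\ord(b(z,v)+\gamma q(v))=-1$. In both cases $\ord q(z+\gamma v)=-1$. So $z+\gamma v$ is a steep root, contrary to $ii)$.
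\end{proof}

\begin{lemma}\label{alternative}
i) If $|k|>2$ and \textup{(B)} fails, then $b(u,w)=1$ for some $u\in\Gamma$.

ii) If $b(u,w)=1$ for some $u\in\Gamma$, then \textup{(A)} holds and $|k|\leq3$.
\end{lemma}

\begin{proof}
$i)$ We first claim that if $v\in\sigma M$ and $\omega(v)\geq0$, then
\begin{equation}\label{small}
q(v)\in\oo,\qquad\text{and}\qquad q(v)\in\pp\ \text{ if }v\in\pi\sigma M.
\end{equation}
If not, some $\pi^jv$ with $j\geq0$ either has value of order $-1$, or has unit value and lies in $\pi\sigma M$. The first possibility is (B). The second contradicts Lemma~\ref{gamma}$(iv)$, since $b(\sigma M,w)\subseteq\oo$.

Take a Jordan splitting $M=M_1\perp\cdots\perp M_s\perp M'$ in which $b(M',M')\subseteq\oo$ and the restriction of $b$ to $M_i$ is $h_i$ times a unimodular form, with $\ord h_i<0$. Let $x\in M_i$ have $\ord q(x)$ as small as possible. Then $x\notin\pi M_i$ and $\ord q(x)\leq\ord h_i=\omega(\sigma x)$. Applying (\ref{small}) to $h_i^{-1}\sigma x$ gives $\ord q(x)>2\ord h_i$. Hence $z=h_iq(x)^{-1}\sigma x\in L$ satisfies
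\[
\ord q(z)=\omega(z)=2\ord h_i-\ord q(x)<0.
\]
So $z$ is steep, and Lemma~\ref{steep} gives $b(x,x_0)\in h_i\pp$.

The classes of these vectors $x$ are the points of $\bar M_i$ at which a certain nonzero quadratic form does not vanish. They span $\bar M_i$: if $\bar x$ is one of them, then every line $\bar y+k\bar x$ contains at most two zeros of the form, and $|k|>2$. It follows that the component of $x_0$ in $M_i$ lies in $\pi M_i$, for $1\leq i\leq s$. Let $x'$ be the component of $x_0$ in $M'$. Then $b(\sigma x',w)$ is a unit and $\omega(\sigma x')\geq0$. By (\ref{small}), $\sigma x'\in\Gamma$, and a unit multiple of it serves as $u$.

$ii)$ The vector $e=u-q(u)w\in\Gamma$ is isotropic and $b(e,w)=1$, so (A) holds. Each of the conditions $\bar w+\bar\gamma\bar e\in S$ and $1+\gamma\, b(\sigma x_0,e)\in\pp$ holds for at most one $\bar\gamma\in k$. If $|k|\geq4$, there is a unit $\gamma$ satisfying neither. Then $w+\gamma e$ is a root that contradicts Lemma~\ref{moves}$(ii)$.
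\end{proof}

\begin{proof}[Proof of Proposition~\ref{critical}]
By Lemma~\ref{complement}$(i)$, it suffices to show that $\rk R\leq\kappa$.

Suppose first that $|k|>2$. Every $z\in\Gamma$ has a unit multiple in $\Gamma'$, so $\bar z\in T_0$ by Lemma~\ref{trap}$(ii)$. By Lemma~\ref{alternative}, (A) or (B) holds. Lemma~\ref{complement} now gives
\begin{equation}\label{R0}
R_0\subseteq\Gamma\cap\pi R.
\end{equation}
Thus every primitive vector of $R$ has value of negative order. It follows that $FR$ is anisotropic and that $R$ contains every $z\in FR$ with $\ord q(z)\geq-1$.

\smallskip
$|k|\geq5$ odd: Condition (B) fails, and Lemma~\ref{alternative} gives $|k|\leq3$. So there is no critical pair at all.

\smallskip
$|k|=3$: We have $\rk R\leq4$. If $\rk R=4$, then $R_0\cong\A\perp\A^\pi$. Some $z\in\A\setminus\pi\A$ is orthogonal to $w$, and $q(z)$ is a unit. This contradicts (\ref{R0}) and Lemma~\ref{gamma}$(iv)$.

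\smallskip
$|k|\geq4$ even: By Lemma~\ref{alternative}, $b(\Gamma,w)\subseteq\pp$, so $\Gamma=\Gamma'$, and (B) holds for some $v$. By (\ref{R0}) and Lemma~\ref{gamma}$(iv)$, $FR$ represents no unit. So all its nonzero values have odd order. Suppose that $FR$ contains a plane $E$, and let $z_1,z_2$ be a basis of the lattice $J=\{z\in E:\ord q(z)\geq-1\}\subseteq R$. The form $\pi q$ is anisotropic on $J/\pi J$. As $k$ is perfect of characteristic $2$, it follows that
\[
\ord q(z_1)=\ord q(z_2)=\ord b(z_1,z_2)=-1.
\]
Since $\pi z_i\in\Gamma$, we have $\omega(z_i)\geq-1$. Since $z_i$ is not steep, in fact $\omega(z_i)\geq0$. As $v\in\sigma M$, both $b(z_i,v)$ and $b(v,v)$ lie in $\oo$. Choose units $\gamma_i$ with $\gamma_i^2\equiv-q(z_i)/q(v)\pmod\pp$ and put $y_i=z_i+\gamma_iv$. Then $y_1,y_2\in\Gamma$ and $\ord b(y_1,y_2)=-1$, contrary to Lemma~\ref{trap}$(i)$. So $\rk R\leq1$.

\smallskip
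It remains to treat $|k|=2$. Suppose that $\rk R\geq5$. Then $R$ contains a primitive isotropic vector $y$. By Lemma~\ref{complement}, $y\in\Gamma$ and $\bar y\notin T_0$. If $y\in\Gamma'$, then (A) holds by Lemma~\ref{trap}$(ii)$. Otherwise $b(y,w)$ is a unit, and again (A) holds. Hence $R_0\subseteq\Gamma$, and
\[
R'=R\cap\Gamma'=\{z\in R:q(z)\in\oo,\ b(z,w)\in\pp\}.
\]
By Lemma~\ref{trap}$(i)$, $R'$ is a submodule of $R$, and it has full rank. Let $R''$ be the kernel of the $\oo$-linear map $\chi:R'\to k$. If $z\in R''$, then $\bar z\in T_0\cap\bar R=0$ by Lemma~\ref{trap}$(ii)$. So $\alpha(z)=0$, hence $b(\sigma x_0,z)\in\pp$, and $q(z)\in\pp$ by Lemma~\ref{gamma}$(iii)$.

Put $G=\pi^{-1}R''$. Then $\pi G\subseteq R'\subseteq G\subseteq R$, and $R'/\pi G$ has at most two elements. The quadratic form $\pi q$ and the linear form $b(\,\cdot\,,w)$ are $\oo$-valued on $G$. Their common zeros in $G/\pi G$ all lie in $R'/\pi G$. By the theorem of Chevalley and Warning there are at least $2^{5-3}=4$ such zeros, a contradiction.
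\end{proof}

\section{Primitive representations and the Witt index}

\subsection{Constructing a critical pair}
We now use the Witt index to find a critical pair. It is a pair for a module of rank $n+1$, obtained by adjoining one isotropic vector to the given lattice.

\begin{proposition}\label{rank}
Let $N$ be a lattice of rank $n$ that is represented by $L$. Then
\[
\rho(N,L)\geq\min\{n,\ \ind L,\ m-\kappa-1\}.
\]
\end{proposition}

\begin{proof}
Put $\rho=\rho(N,L)$ and assume that $\rho<n$ and $\rho<\ind L$. We must show that $m\leq\rho+1+\kappa$.

Consider the pairs $(\sigma,w)$ in which $\sigma:N\to L$ is maximal, $w\in L$ is isotropic, and $\bar w\notin\im\bar\sigma$. They exist, because $L$ has a primitive totally isotropic submodule of rank $\rho+1$. They form a compact set. For each of them $w^\sigma\neq0$. Otherwise $\sigma+\theta\otimes w$ would be a morphism for every $\theta\in N^*$, which contradicts Lemma~\ref{moves}$(ii)$ since $\ker\bar\sigma\neq0$. So we can choose such a pair with $\omega_\sigma(w)$ as \emph{large} as possible. After scaling, $\omega_\sigma(w)=0$. Put $S=\im\bar\sigma$.

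By Witt's theorem, $w$ lies in a primitive totally isotropic submodule $W$ of rank $\rho+1$. For $j=0,1$ put
\[
W_j=\{y\in W:\omega_\sigma(y)\geq j\}.
\]
By the choice of the pair, the image $\bar W_1$ of $W_1$ in $\bar L$ lies in $S$. Let $l$ be its dimension. The space $P=\bar\sigma^{-1}(\bar W_1)$ has codimension $\rho-l$ in $\bar N$.

The finite module $W/W_1$ is a direct sum of $\rho+1-l$ nonzero cyclic modules. Its submodule annihilated by $\pi$ is $W_0/W_1$, which therefore has dimension $\rho+1-l$. The map $y\mapsto y^\sigma$ embeds $W_0/W_1$ in the dual of $\bar N$. Comparing dimensions, we find $u\in W_0$ such that the reduction of $u^\sigma$ does not vanish on $P$. At least one of $w$, $u$ and $u+w$ has this property and also has its image in $\bar L$ outside $S$. Call it $w'$. Then there are $x\in N$ and $y\in W_1$ such that
\begin{equation}\label{xy}
\sigma x-y\in\pi L,\qquad b(\sigma x,w')\in\oo^\times.
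\end{equation}

Let $M=N\oplus\oo\xi$. Extend $\sigma$ to $\tau:M\to L$ by $\tau\xi=y$, and give $M$ the form $q\circ\tau$. Then $\im\bar\tau=S$. We claim that $\tau$ is maximal. Let $\tau':M\to L$ be a morphism, and put $\sigma'=\tau'|_N$ and $y'=\tau'\xi$. Then $y'$ is isotropic and $\omega_{\sigma'}(y')=\omega_\sigma(y)\geq1$. If $\bar\tau'$ had rank greater than $\rho$, then $\sigma'$ would be maximal and $\bar y'\notin\im\bar\sigma'$. This is excluded by the choice of $(\sigma,w)$. So $\rho(M,L)=\rho$, as claimed.

Since $b(y,w')=0$, we have $\omega_\tau(w')=0$. By (\ref{xy}), the class of $x-\xi$ lies in $\ker\bar\tau$, and $[w']_\tau$ does not vanish on it. Thus $(\tau,w')$ is a critical pair, and Proposition~\ref{critical} gives $m\leq\rho+1+\kappa$.
\end{proof}

\subsection{Sharpness}
For each field with $\kappa>0$ we first give an isotropic lattice of rank $\kappa+1$ that represents $\pi^2$, but not primitively. In each example, $\pi^2$ is the value of $\pi$ times the first basis vector.

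\begin{example}\label{ex-even}
Let $|k|\geq4$ be even and consider the form $x^2+\pi^2xy$. If its value is $\pi^2$, then $x=\pi u$ with $u\in\oo$ and $u^2+\pi uy=1$. So $u\equiv1\pmod\pp$, whence $u^2\equiv1\pmod{\pp^2}$ and $y\in\pp$.
\end{example}

\begin{example}\label{ex-three}
Let $|k|=3$ and consider $\qf{1,-\pi^2}\perp\A^\pi$. Suppose that $x^2-\pi^2y^2+\pi q(z)=\pi^2$ with $z\in\A$. Then $x=\pi u$, $z\in\pi\A$ and $u^2\equiv1+y^2\pmod\pp$. Since $2$ is not a square in $k$, we get $y\in\pp$.
\end{example}

\begin{example}\label{ex-two}
Let $|k|=2$ and consider $\qf1\perp\A^{4\pi}\perp\A^{4\pi^2}$. Suppose that $x^2+4\pi q(y)+4\pi^2q(z)=\pi^2$ with $y,z\in\A$. Write $x=\pi(1+2s)$ with $s\in F$. The equation becomes
\[
s(s+1)+\pi^{-1}q(y)+q(z)=0.
\]
If $s\notin\oo$, the first term has order at most $-2$, which is impossible. So $s\in\oo$ and $s(s+1)\in\pp$. Hence $x\in\pp$ and $y,z\in\pi\A$.
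\end{example}

\begin{proposition}\label{sharp}
If $2n\leq m\leq n+\kappa$, there is a lattice $L$ of rank $m$ with $\ind L\geq n$ that represents some lattice of rank $n$, but not primitively.
\end{proposition}

\begin{proof}
Put $c=m-n$, so that $n\leq c\leq\kappa$. Let $K$ be the lattice in the example that applies to $F$, and let $v\in\pi K$ have $q(v)=\pi^2$. The space $v^\perp$ is anisotropic, since for a primitive isotropic vector $e\in K$ orthogonal to $v$, the vector $v+e$ would be primitive with value $\pi^2$. So every subspace of $FK$ that contains $v$ is nondegenerate. Choose such a subspace $V$ that is isotropic and has dimension $c+1$, and put $K_0=K\cap V$. By compactness, $q^*(K_0)$ is disjoint from $\pi^2+\pp^s$ for some $s>0$.

The space $V$ is the orthogonal sum of a hyperbolic plane and a space $V_1$ of dimension $c-1\geq n-1$. Choose a nondegenerate lattice $J$ of rank $n-1$ such that $q(J)\subseteq\pp^s$ and $J^{-1}$ embeds in $V_1$. Then $L=K_0\perp J$ has rank $m$ and $\ind L\geq n$.

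The sublattice $N=\oo v\perp J$ is generated by the vectors $v+y$ with $y\in J$, whose values lie in $\pi^2+\pp^s$. Under any representation of $N$ by $L$, the components of their images in $K_0$ also have values in $\pi^2+\pp^s$, and so lie in $\pi K_0$. Hence $\rho(N,L)\leq\rk J=n-1$.
\end{proof}

\section{Quinary lattices with residue field of order two}

The next result describes the only case with $m\geq2n+3$ that Proposition~\ref{rank} does not cover.

\begin{proposition}\label{quinary}
Let $|k|=2$, $m=5$ and $a\in F^\times$. The following are equivalent:

i) $a\in q(L)$ and $a\notin q^*(L)$;

ii) there is $v\in\pi L$ with $q(v)=a$ such that
\[
\{z\in L:q(z)\in4\pi^{-2}a\oo\}=\oo(2\pi^{-1}v)\perp K,\qquad K\cong\A^{4a/\pi}\perp\A^{4a}.
\]
When these conditions hold, $q(L)\setminus q^*(L)=a(\oo^\times)^2$ and $5a/\pi^2\notin q(L)$.
\end{proposition}

\begin{proof}
Under either condition we have a vector $v\in\pi L$ with $q(v)=a$. Put
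\[
g(z)=q(v+z)-a=q(z)+b(v,z),\qquad \Lambda_j=\{z\in L:q(z)\in\pp^j\}.
\]
Then $i)$ says that all zeros of $g$ in $L$ lie in $\pi L$.

\smallskip
$i)\implies ii)$. Suppose that $\Lambda_j$ is a lattice and $b(v,\Lambda_j)\subseteq\pp^j$. Then $\pi^{-j}g$ induces a polynomial $g_j$ on $\Lambda_j/\pi\Lambda_j$. This is the case, with $g_j=0$, for all sufficiently negative $j$. If $g_j$ has no nonsingular zero, then its linear part vanishes and its zeros lie in the radical of its polar form, so they form a subspace. In that case $\Lambda_{j+1}$ is a lattice, and
\begin{equation}\label{chain}
b(v,\Lambda_j)\subseteq\pp^{j+1},\quad b(\Lambda_j,\Lambda_{j+1})\subseteq\pp^{j+1},\quad d_j:=\dim\Lambda_j/\Lambda_{j+1}\leq2.
\end{equation}
We may then pass to $j+1$. A primitive isotropic vector $e\in L$ lies in every $\Lambda_j$, and $b(v,e)=g(e)\neq0$. So the process reaches a first $j$ for which $g_j$ has a nonsingular zero. After scaling, this $j$ is $0$.

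We have $\Lambda_0\cap\pi L=\pi\Lambda_{-2}$. By Hensel's lemma, all nonsingular zeros of $g_0$ therefore lie in $U=\pi\Lambda_{-2}/\pi\Lambda_0$, a space of dimension $d_{-2}+d_{-1}$. If $j<0$ and $d_j=2$, any lifts of a basis of $\Lambda_j/\Lambda_{j+1}$ span a lattice $A_j\cong\A^{\pi^j}$.

Suppose that $d_{-2}=d_{-1}=2$. By (\ref{chain}), we can alter the basis of $A_{-1}$ by vectors of $\pi A_{-2}$ to make it orthogonal to $A_{-2}$. Put $D=\pi A_{-2}\perp\pi A_{-1}\cong\A\perp\A^\pi$. Again by (\ref{chain}), there is $y_0\in D$ with $b(e+v,y)=b(y_0,y)$ for all $y\in D$. Then
\[
g(e+y)=g(e)-q(y_0)+q(y+y_0).
\]
As $g(e)\in\oo$ and $q(D)=\oo$, this vanishes for some $y\in D$. But $e+y$ is primitive, a contradiction. Hence $|U|\leq8$.

If $g_0$ had a singular zero, then after a translation it would be a quadratic form with a nonsingular zero. It could thus be written as $XY+h(Z_1,Z_2,Z_3)$. Such a form has at least nine nonsingular zeros: one or more for each $(Z_1,Z_2,Z_3)$, and two for $(0,0,0)$. So all zeros of $g_0$ are nonsingular and lie in $U$. By the theorem of Chevalley and Warning there are at least eight. Therefore $\dim U=3$, and $g_0$ takes the value $0$ on $U$ and $1$ elsewhere. In particular the function $g_0$ is invariant under translation by $U$, which gives
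\begin{equation}\label{radical}
b(\Lambda_{-2},\Lambda_0)\subseteq\oo.
\end{equation}
If $d_{-2}=2$, then $b(A_{-2},\pi A_{-2})=\pp^{-1}$ would contradict (\ref{radical}). So $d_{-2}=1$ and $d_{-1}=2$.

Choose $u\in\Lambda_{-2}\setminus\Lambda_{-1}$. Since $g(\pi u)\in\pp$ and $q(\pi u)$ is a unit, $b(v,\pi u)$ is a unit. Lift bases of $\Lambda_{-1}/\Lambda_0$ and of $\Lambda_0/\pi\Lambda_{-2}$, and subtract multiples of $\pi u$ to make the four lifts orthogonal to $v$. They span lattices $A_{-1}\cong\A^{1/\pi}$ and $A_0\cong\A$, the latter because $q=g$ on $A_0$. By (\ref{chain}), we can alter the basis of $A_0$ by vectors of $\pi A_{-1}$ to make it orthogonal to $A_{-1}$. Put $K=A_{-1}\perp A_0$. By (\ref{chain}) and (\ref{radical}), we can alter $u$ by a vector of $K$ to make it orthogonal to $K$.

As $FK=v^\perp$, we now have $u=\gamma v$, and $\gamma/2=q(u)/b(v,u)$ has order $-1$. So we may take $u=2\pi^{-1}v$, and $4a=\pi^2q(u)$ is a unit. By Nakayama's lemma, $\Lambda_{-2}=\oo u\perp K$. This is $ii)$.

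Note also that $\Lambda_j$ is a group for $j\leq0$, while $\Lambda_1$ is not. Indeed, for a basis $y,y'$ of $A_0$, it contains $\pi u+y$ and $\pi u+y'$ but not their difference. Undoing the scaling, we see that $\ord a$ is determined by $L$. The square class of $a$ is the discriminant of $FL$, because $FK$ has square discriminant. Hence $q(L)\setminus q^*(L)=a(\oo^\times)^2$.

\smallskip
$ii)\implies i)$. Scale so that $4a$ is a unit. Put $u=2\pi^{-1}v$ and write $K=A_{-1}\perp A_0$ with $A_j\cong\A^{\pi^j}$. We claim that
\begin{equation}\label{dichotomy}
\text{if }z\in L\text{ and }g(z)\in\oo,\text{ then }\ g(z)\in\pp\iff z\in\pi L.
\end{equation}
If $z\notin\Lambda_{-2}$, choose $i\geq1$ so that $z'=\pi^iz$ has $\ord q(z')\in\{-2,-1\}$. The splitting of $\Lambda_{-2}$ shows that $\ord b(v,z')>\ord q(z')$. Hence $\ord g(z)=\ord q(z)<0$, which is excluded. So $z=\gamma u+y_{-1}+y_0$ with $\gamma\in\oo$ and $y_j\in A_j$, and
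\[
g(z)=4a\,\frac\gamma\pi\Bigl(\frac\gamma\pi+1\Bigr)+q(y_{-1})+q(y_0).
\]
From $g(z)\in\oo$ we get $\gamma\in\pp$ and $y_{-1}\in\pi A_{-1}$. So $z\in\Lambda_0$ and $g(z)\equiv q(y_0)\pmod\pp$. Thus $g(z)\in\pp$ exactly when $z\in\pi\Lambda_{-2}=\Lambda_0\cap\pi L$. This proves (\ref{dichotomy}), and $i)$ follows. By (\ref{dichotomy}) we also have $g(z)\neq4a$ for all $z\in\pi L$. That is, $5a\notin q(\pi L)$.
\end{proof}

\section{Proofs of theorems}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $L$ be the lattice of $f$. Under the hypotheses of $i)$, Proposition~\ref{rank} gives $\rho(N,L)=n$ for every lattice $N$ of rank $n$ represented by $L$. So $N$ is primitively represented.

For $ii)$, let $N$ be a nondegenerate sublattice of $L$ of rank $n$. Suppose that $\pi^jN$ is primitively represented for all $j\geq0$. By compactness, a subsequence of the images of the bases $\pi^jx_1,\ldots,\pi^jx_n$, where $x_1,\ldots,x_n$ is a basis of $N$, converges to a basis of a primitive totally isotropic submodule. Hence $\ind L\geq n$. The remaining assertion is Proposition~\ref{sharp}.
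\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Anisotropic spaces have dimension at most $4$, so $m\geq2n+3$ gives $\ind L\geq n$. Also $m>n+\kappa$ unless $n=1$, $m=5$ and $|k|=2$. Apply Theorem~\ref{T1} and Proposition~\ref{quinary}. A form with an exceptional coset represents $a/\pi^2$ but not $5a/\pi^2$, so it is not universal. This gives the last assertion.
\end{proof}

\begin{remark}
The bound $2n+3$ cannot be lowered, even for $n$-universal forms. Every integral form in $n$ variables can be written as $x_1l_1+\cdots+x_{n-1}l_{n-1}+cx_n^2$, with integral linear forms $l_i$ and $c\in\oo$. So the orthogonal sum of $\A\perp\A^\pi$ and $n-1$ copies of the form $xy$ is $n$-universal. It has rank $2n+2$ and Witt index $n-1$, and hence is not primitively $n$-universal.
\end{remark}

For the global theorems we use the following local-global principle. \emph{Let $f$ and $g$ be integral forms in $m\geq n+3$ and $n$ variables. Suppose that $f$ represents $g$ over $\mathbb R$, and primitively over every $\Z_p$. Then $f$ represents $g$ primitively over $\Z$ if $f$ is indefinite, or if $f$ is positive definite and $\min g\geq C(\operatorname{disc}f)^A$, where $C$ and $A$ depend only on $m$.} The definite case is \cite[Theorem 1.3]{ELMW}. The indefinite case is a classical consequence of Eichler's strong approximation theorem; see \cite[\S1.2]{ELMW}.

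\begin{proof}[Proof of Theorem~\ref{T3}]
Let $a>0$ be represented by the form. If $m=5$, assume that $a$ is not in an exceptional coset over $\Z_2$. By Theorem~\ref{T2}, $a$ is primitively represented over every $\Z_p$. So it is primitively represented over $\Z$ once it is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Since $\kappa\leq4$ for every $\Q_p$, Theorem~\ref{T1} shows that $f$ represents $g$ primitively over every $\Z_p$. The local-global principle now applies.
\end{proof}

\end{document}
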